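\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theoremA*}{Theorem A}
\newtheorem*{theoremB*}{Theorem B}
\newtheorem*{theoremC*}{Theorem C}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{examples}[theorem]{Examples}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PP}{\mathbb{P}^1}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\ginf}{\Gamma_{\mathrm{inf}}}
\newcommand{\gfin}{\Gamma_{\mathrm{fin}}}
\newcommand{\VFA}{\mathrm{VFA}^{\mathrm{iso}}}
\newcommand{\cO}{\mathcal{O}}

\title{Dividing Lines for Metric Valued Fields and Their Automorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
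We classify the metric valued fields with dense value group and a continuous automorphism whose continuous theory is simple. In every characteristic, the field must be algebraically closed and the automorphism a power of Frobenius; all other cases have the strict order property. We also show that a metric valued field with dense value group is NIP exactly when its underlying field is. Finally, in equicharacteristic $0$, we show that one additional predicate gives metric valued difference fields a model-companion, namely the limit theory of the fields $\mathbb{C}_p$ with a lift of Frobenius.
\end{abstract}

\maketitle

\section{Introduction}
A \emph{metric valued field} is a field $K$ which is complete for a non-archimedean absolute value. Ben Yaacov \cite{BY14} regards its projective line $K\PP$ as a structure in continuous logic, and he proves that this structure is stable when $K$ is algebraically closed. We call $K$ \emph{dense} if its value group is dense in $\mathbb{R}^+$.

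In classical logic, a generic automorphism of an algebraically closed field has a simple unstable theory. One may therefore hope that automorphisms of metric valued fields give natural simple unstable continuous theories, and Ben Yaacov asked whether a generic isometric automorphism exists. Hils and Ludwig \cite{HL} showed that there is no model-companion. This leaves open whether some other theory of metric valued difference fields, or even of metric valued fields alone, is simple and unstable. Our main result settles this in the dense case, with no assumption on the characteristic, on the residue field or on the solvability of difference equations.

\begin{theoremA*}[Theorem~\ref{main}]
Let $K$ be a dense metric valued field and $\sigma$ a continuous automorphism of $K$. If $K$ is algebraically closed and $\sigma$ is a power of Frobenius, then $(K\PP,\sigma)$ is stable. In every other case it has the strict order property.
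\end{theoremA*}

Here a power of Frobenius means $x\mapsto x^{p^n}$ with $n\in\mathbb{Z}$ in characteristic $p$, and the identity in characteristic $0$. The case $\sigma=\mathrm{id}$ is a converse to Ben Yaacov's theorem. It is a metric counterpart of the stable fields conjecture, which is known in classical logic for large fields \cite{JTWY}.

The proof starts from the observation in \cite{HL} that the residue field of a metric ultrapower carries an infinitesimal valuation. The metric does not see this valuation, but we show that it can see its balls, up to a bounded error. For pure fields we use the classical argument defining a henselian topology \cite{PZ,Pr}. For automorphisms we construct difference equations which the contraction principle solves for small parameters, and which are unsolvable for large ones. Only completeness is needed for this. The same balls determine the NIP fields.

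\begin{theoremB*}[Theorem~\ref{nip}]
Let $K$ be a dense metric valued field. Then $K\PP$ is NIP if and only if $K$ is NIP in the language of rings.
\end{theoremB*}

In classical logic, valued fields of equicharacteristic $0$ with an isometry have a model-companion $\VFA$, by B\'elair, Macintyre and Scanlon \cite{BMS}. We show that the infinitesimal valuation is the only obstruction to the continuous analogue. Let $\sigma_p$ be an isometric automorphism of $\mathbb{C}_p$ lifting the Frobenius of the residue field.

\begin{theoremC*}[Theorem~\ref{companion}]
In equicharacteristic $0$, metric valued difference fields with a predicate for a $\sigma$-isometric refinement of the valuation have a model-companion. It is the limit theory of the structures $(\mathbb{C}_p,\sigma_p)$, and in its models the new predicate is definable from $\sigma$.
\end{theoremC*}

So Ben Yaacov's question has a positive answer in a slightly larger language, although by Theorem~A the resulting theory is not simple. We do not obtain Theorem~C in residue characteristic $p$, and our methods do not address the decidability of imperfect fields such as $\mathbb{F}_p((t))$.

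\subsection*{Structure of the article}
Section~\ref{S:prelim} collects notation and classical facts. Section~\ref{S:ult} gives a criterion for the strict order property in terms of ultrapowers. Theorem~A is stated with examples in Section~\ref{S:main} and proved in Section~\ref{S:proof}. Sections~\ref{S:nip} and~\ref{S:comp} contain the proofs of Theorems~B and~C.

\section{Preliminaries}\label{S:prelim}
\subsection{Metric valued difference fields}
Valuations are written multiplicatively. For a metric valued field $K$ we write $O_K$, $\Gamma_K$ and $k_K$ for the valuation ring, value group and residue field. We follow \cite{BBHU} for continuous logic. The structure $K\PP$ has a predicate $\|P(x)\|$ for each $P\in\mathbb{Z}[x_1,\dots,x_n]$. On finite points it is given by
\[\|P(x)\|=|P(x)|\prod_i\max(1,|x_i|)^{-\deg_{x_i}P}.\]
The metric is $d(x,y)=\|x-y\|$, and $\|x^*\|=d(x,\infty)=\max(1,|x|)^{-1}$.

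If $K$ is non-trivially valued, a continuous automorphism satisfies $|\sigma x|=|x|^\lambda$ for a unique real $\lambda>0$, its \emph{exponent}. Then $d(\sigma x,\sigma y)=d(x,y)^\lambda$, so $(K\PP,\sigma)$ is a metric structure. The maps $\sigma^{-1}$ and, in characteristic $p$, $x\mapsto x^p$ are definable in it.

\begin{remark}\label{formulas}
Let $G_1,\dots,G_r$ be difference polynomials over $K$. On the region where all $|x_i|\le2$, each $|G_j(x)|$ is an atomic formula divided by a formula which is bounded away from $0$. Hence a continuous $[0,1]$-valued function of the $|x_i|$ and the $|G_j(x)|$ is a formula with parameters, provided it equals $1$ whenever some $|x_i|\geq2$. We give it the value $1$ when some $x_i=\infty$.
\end{remark}

\subsection{Dividing lines}
A theory has the \emph{strict order property} (SOP) if in some model there are a definable predicate $\psi(x,z)$, a sequence $(b_i)$ and $\varepsilon>0$ such that $\psi(x,b_{i+1})\le\psi(x,b_i)$ for all $x$, and such that for each $i$ the difference is at least $\varepsilon$ at some $x$. Otherwise it is NSOP.

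Stable theories are simple, and simple theories \cite{BY03} are NSOP. Indeed, from a chain as above one extracts a chain indexed by $\mathbb{Q}$ with fixed thresholds, and nested families of disjoint intervals then give the tree property.

A theory is \emph{NIP} if $\varphi(a_i,b)$ converges for every formula $\varphi$, indiscernible sequence $(a_i)_{i\in\mathbb{N}}$ and parameter $b$. Equivalently, no formula shatters arbitrarily large finite sets with a fixed gap \cite{BY09}.

\begin{fact}\label{classicalnip}
Let $(F,w)$ be a henselian valued field with residue field $k$.
\begin{enumerate}
\item If $F$ is NIP as a field, then $(F,w)$ is NIP, and hence so is $k$ \cite{AJ}.
\item Suppose that $k$ is NIP and, if $\operatorname{char}k=p>0$, that $F$ has no finite extension of degree divisible by $p$. Then $(F,w)$ is NIP. See \cite{De,GS} in residue characteristic $0$. In residue characteristic $p$ the field is algebraically maximal and Kaplansky, and \cite{JS} applies.
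\item An infinite NIP field of characteristic $p$ has no finite separable extension of degree divisible by $p$ \cite{KSW}.
\end{enumerate}
\end{fact}

\section{Ultrapowers and Infinitesimal Balls}\label{S:ult}
Fix a dense metric valued field $K$, a continuous automorphism $\sigma$ of exponent $\lambda$, and a non-principal ultrafilter on $\mathbb{N}$. Let $(K^\cl,v,\sigma)$ be the classical ultrapower, which is $\aleph_1$-saturated. Its value group has convex subgroups $\ginf\subseteq\gfin$, consisting of the elements whose standard part is $1$, respectively lies in $\mathbb{R}^+$. Let $M$ be the field underlying the metric ultrapower, and let $\bar k$ be its residue field.

\begin{fact}[{\cite[Section 3]{HL}}]
The field $M$ is the residue field of the coarsening of $v$ by $\gfin$. The valuation $v$ induces a henselian valuation on $M$ with value group $\gfin$, and $|\cdot|$ is its standard part. It further induces a henselian valuation on $\bar k$, with value group $\ginf\neq\{1\}$ and residue field elementarily equivalent to $k_K$. Moreover $\Gamma_M=\mathbb{R}^+$.
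\end{fact}

We denote these induced valuations by $v$ as well. They satisfy $v(\sigma x)=v(x)^\lambda$, the power being taken coordinatewise. For $\gamma\in\ginf$ put
\[B(\gamma)=\{a\in M: v(a)\le\gamma\}\subseteq O_M.\]
Saturation arguments similar to the next one appear in \cite{JK}.

\begin{lemma}\label{residue}\mbox{}
\begin{enumerate}
\item If $K$ has an extension of degree $n$, then so does $\bar k$.
\item If $\bar k$ has characteristic $p$ and no Artin--Schreier extension, it is perfect.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $[L:K]=n$. Since $K$ is complete, the absolute value of $L$ is equivalent to the maximum norm for a $K$-basis. So the metric ultrapower of $L$ has degree $n$ over $M$. A nest of balls in $M$ has a countable cofinal subfamily, so $M$ is spherically complete by saturation, and hence defectless. Its value group is divisible, so the residue degree is $n$.

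(2) Let $a=(a_i)\in K^\cl$ with $v(a)\in\ginf$. For each $e\in\bar k^\times$ the polynomial $Y^p-e^{p-1}Y-\bar a$ has a root in $\bar k$. Letting $v(e)$ decrease, we find for every $\gamma\in\ginf$ some $b\in K^\cl$ with $v(a-b^p)\le\gamma$. Put $r_i=\inf_{b\in K}|a_i-b^p|$. If the ultralimit of the $r_i$ were $1$, density would give $\gamma=(\gamma_i)\in\ginf$ with $\gamma_i<r_i$ almost everywhere, a contradiction. So the ultralimit is less than $1$, and $\bar a$ is a $p$-th power.
\end{proof}

\begin{definition}
A \emph{test set} is a set of the form
\[X=\{a\in O_M:\exists y\in O_M^n\ \ F_1(a,y)=\dots=F_r(a,y)=0,\ |Q(a,y)|=1\},\]
where the $F_l$ and $Q$ are difference polynomials over $M$, such that $B(\alpha)\subseteq X\subseteq B(\beta)$ for some $\alpha,\beta\in\ginf$.
\end{definition}

\begin{lemma}\label{balls}
Let $X$ be a test set with bounds $\alpha,\beta$, and let $P\in\mathbb{Z}[x_1,\dots,x_m]$. There is a formula $\psi_P(x,z)$ over $M$ such that for all $z\in O_M$:
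\begin{enumerate}
\item $\psi_P(x,z)=0$ if $x\in O_M^m$ and $v(P(x)z)\le\alpha$;
\item $\psi_P(x,z)=1$ if some $x_i=\infty$, or if $v(P(x)z)>\beta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $E(x,z,y)$ be the maximum of the numbers
\[|x_i|-1,\quad |z|-1,\quad |y_j|-1,\quad |F_l(P(x)z,y)|,\quad \bigl||Q(P(x)z,y)|-1\bigr|.\]
By Remark~\ref{formulas}, $e(x,z)=\inf_y\min(1,E(x,z,y))$ is a formula. It vanishes in case (1).

We claim that $E$ is bounded below by some $\varepsilon\in(0,1)$ on the tuples with $v(P(x)z)>\beta$. If not, lift the coefficients and a sequence of counterexamples to $K^\cl$. Smallness of $E$ is expressed by countably many comparisons of values with elements of $\Gamma_K$. Saturation thus gives a tuple in $M$ with $E=0$ and $v(P(x)z)>\beta$. But $E=0$ implies $P(x)z\in X$, a contradiction. Now take $\psi_P=\min(1,e/\varepsilon)$.
\end{proof}

\begin{proposition}\label{criterion}
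If there is a test set, then $(K\PP,\sigma)$ has SOP.
\end{proposition}

\begin{proof}
Let $\psi=\psi_P$ for $P(x)=x$. Choose $u\in M$ with $v(u)\in\ginf$ and $v(u)<\alpha/\beta$. If $\psi(x,u^i)<1$, then $v(xu^i)\le\beta$. In that case $x\in O_M$ and $v(xu^{i+1})\le\alpha$, so $\psi(x,u^{i+1})=0$. Hence the functions $\psi(\cdot,u^i)$ decrease. If $v(au^{i+1})=\alpha$, then $\psi(a,u^{i+1})=0$ and $\psi(a,u^i)=1$.
\end{proof}

\section{Main theorem}\label{S:main}

\begin{theorem}[Theorem A]\label{main}
Let $K$ be a dense metric valued field and $\sigma$ a continuous automorphism of $K$. The following are equivalent:
\begin{enumerate}
\item $(K\PP,\sigma)$ is stable;
\item $(K\PP,\sigma)$ is simple;
\item $(K\PP,\sigma)$ is NSOP;
\item $K$ is algebraically closed and $\sigma$ is a power of Frobenius.
\end{enumerate}
\end{theorem}

Since SOP passes to expansions, the theorem also restricts every simple expansion of $K\PP$: the field is algebraically closed, and its only definable automorphisms are the powers of Frobenius.

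\begin{examples}\mbox{}
\begin{enumerate}
\item The Hahn field $k((t^{\mathbb{R}^+}))$ over a pseudofinite field has SOP, although $k$ is simple. The same holds when $k$ is separably closed and imperfect, although $k$ is then stable.
\item The field $\mathbb{C}_p$ with any non-trivial element of $\operatorname{Gal}(\overline{\mathbb{Q}}_p/\mathbb{Q}_p)$ has SOP. This includes elements of the inertia group, which act trivially on both residue field and value group.
\item Density is needed in Theorems~A and~B. The projective line over $\mathbb{F}_p((t))$ is compact, hence stable, while the field is neither algebraically closed nor NIP.
\end{enumerate}
\end{examples}

\section{Proof of Theorem~A}\label{S:proof}
We keep the notation of Section~\ref{S:ult} and construct a test set in three situations.

\subsection{Fields which are not algebraically closed}

\begin{proposition}\label{field}
If $K$ is not algebraically closed, there is a test set defined without $\sigma$.
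\end{proposition}

\begin{proof}
By Lemma~\ref{residue}(1), $\bar k$ is not algebraically closed, so by (2) it is not separably closed. Choose a monic $f\in O_M[Y]$ whose reduction is separable and irreducible of degree at least $2$. Choose $y_0\in O_M$ with $|f'(y_0)|=1$. Since $|f(y)|=1$ on $O_M$, the set
\[X=\{f(y)^{-1}-f(y_0)^{-1}:y\in O_M\}\]
has the required form.

By Krasner's Lemma, the roots of $\bar f$ cannot be approximated arbitrarily well by elements of the henselian field $(\bar k,v)$. So $v(f(y))$ is bounded below on $O_M$ by an element of $\ginf$. This gives the upper bound $\beta$.

If $v(e)\in\ginf$ is small enough, then
\[\frac{f(y_0+eW)-f(y_0)}{ef'(y_0)}=W+\sum_{j\geq2}c_jW^j\qquad\text{with all }v(c_j)<1.\]
By Hensel's Lemma for $(M,v)$, this polynomial maps $B(1)$ onto itself. Thus $f(O_M)$ contains $f(y_0)+B(\gamma)$ for some $\gamma\in\ginf$. As $v(f(y_0))\in\ginf$, taking inverses gives the lower bound $\alpha$.
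\end{proof}

\subsection{Isometric automorphisms}

\begin{proposition}\label{isometry}
If $\lambda=1$ and $\sigma\ne\mathrm{id}$, there is a test set.
\end{proposition}

\begin{proof}
We first work in $K$. Put
\[r=\sup_{y\in K^\times}|\sigma(y)/y-1|\in(0,1].\]
For $0<\theta<1$, the elements with $|\sigma(y)/y-1|\le\theta r$ form a proper subgroup of $K^\times$. By density, the elements with $\theta\le|b|\le1$ generate $K^\times$. So one of them satisfies $|\sigma b-b|>\theta^2r$.

Consequently, given $\beta\in\Gamma_K$ with $\beta>1$, we can choose $b\in O_K$ such that $\pi=\sigma b-b$ satisfies $|\pi|\geq r/\beta$. The additive map $Dy=(\sigma y-y)/\pi$ then satisfies
\[|Dy|\le\beta|y|,\qquad D(bw)=w+\sigma(b)Dw.\]
Put $Q(w)=(1+w)(1+bw)$, and for $Q(w)\neq0$ define
\[g(w)=\frac{D(1+bw)}{1+bw}-\sigma(b)\frac{D(1+w)}{1+w}.\]
The first property of $D$ gives $|g(w)|\le\beta$. The second gives $g(w)=w+R(w)$, where
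\[R(w)=-\frac{bw^2}{1+bw}+\frac{\sigma(b)(1-b)\,w\,Dw}{Q(w)}.\]

Let $\alpha=\beta^{-2}$. On the ball $|w|\le\alpha$, the map $R$ fixes $0$ and is Lipschitz with constant $\alpha\beta<1$. For $|a|\le\alpha$, the map $w\mapsto a-R(w)$ is therefore a contraction of this ball. Since $K$ is complete, there is $w$ with $|w|\le\alpha$ and $g(w)=a$. For this $w$ we have $|Q(w)|=1$.

Now apply this to a sequence $\beta_i\to1$. We obtain $b,\pi\in M$ with $|\pi|=r>0$, and $\alpha,\beta\in\ginf$. Both conclusions about $g$ hold in $K^\cl$ by \L o\'s's Theorem, and they pass to $M$ by lifting and reducing. Hence
\[X=\{g(w):w\in O_M,\ |Q(w)|=1\}\]
lies between $B(\alpha)$ and $B(\beta)$. Clearing denominators shows that it is a test set.
\end{proof}

\subsection{Automorphisms which are not isometric}
Suppose that $\lambda>1$, and fix an integer $d\geq\lambda$. Here the test set comes from counting solutions.

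\begin{lemma}\label{few}
Let $S=\prod_{i=1}^d(Y-h_i)$ with distinct $h_i\in\bar k$, and let $A\in\bar k[Y]$ have degree at most $d$. If $a\in\bar k$ and $v(a)$ is large enough, then
\[\sigma(y)=A(y)+aS(y)\]
has at most $d$ solutions in $\bar k$.
\end{lemma}

\begin{proof}
Choose $\gamma>1$ in $\ginf$ which bounds the values of the $h_i$, of the $(h_i-h_j)^{-1}$, of the coefficients of $A$ and of its Taylor coefficients at each $h_i$. Suppose that $v(a)\geq\gamma^{3d+1}$, and let $y$ be a solution. If $v(y)>\gamma$, then
\[v(aS(y))=v(a)v(y)^d>\gamma v(y)^d\geq v(\sigma y-A(y)),\]
which is impossible. So $v(y)\le\gamma$, and therefore $v(S(y))\le\gamma^{-2d}$. It follows that $v(y-h_i)\le\gamma^{-2}$ for some $i$.

Suppose that two solutions $y,y'$ lie in the same such ball. The other roots of $S$ are at distance at least $\gamma^{-1}$ from $h_i$, so
\[v(S(y)-S(y'))=v(S'(h_i))\,v(y-y')\geq\gamma^{1-d}v(y-y').\]
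On the other hand, $v(y-y')\le1$ and $\lambda>1$ give
\[v\bigl(\sigma(y-y')-A(y)+A(y')\bigr)\le\gamma\,v(y-y').\]
In view of the size of $a$, this forces $y=y'$.
\end{proof}

\begin{proposition}\label{scaling}
Suppose that $K$ is algebraically closed, that $\lambda>1$, and that $\lambda$ is not a power of $p$ if $\operatorname{char}K=p>0$. Then there is a test set.
\end{proposition}

\begin{proof}
As $\sigma$ fixes the prime field and $\lambda\neq1$, the fields $K$ and $\bar k$ have the same characteristic. Also, $\bar k$ is algebraically closed.

We first show that the graph of $\sigma$ is Zariski dense in $\bar k^2$. Otherwise, linear independence of characters gives $(m,n)\neq(0,0)$ with $\sigma(y)^m=y^n$ on $\bar k^\times$. This group is divisible, so we may take $m$ and $n$ coprime. Evaluating at a primitive $\ell$-th root of unity shows that a prime $\ell\neq\operatorname{char}\bar k$ divides $m$ if and only if it divides $n$. Thus no such prime divides either. Taking values gives $\lambda=n/m$, contrary to the hypothesis.

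Given $d+1$ points $(h_i,h_i')$ with distinct first coordinates, let $A$ be their interpolation polynomial of degree at most $d$. The condition that all $A'(h_i)\neq0$ is Zariski open, and it holds when $h_i'=h_i$. Hence we can choose $h_0,\dots,h_d\in K^\cl$ which reduce to distinct elements of $\bar k$, such that the polynomial $A\in K^\cl[Y]$ interpolating the points $(h_i,\sigma h_i)$ has $v(A'(h_i))\in\ginf$ for all $i$. Put $S=\prod_{i=1}^d(Y-h_i)$.

Let $X$ be the set of $a\in O_M$ for which $\sigma(y)=A(y)+aS(y)$ has solutions $y_0,\dots,y_d\in O_M$ with $|\prod_{i<j}(y_i-y_j)|=1$. Lemma~\ref{few} gives $\beta\in\ginf$ with $X\subseteq B(\beta)$.

For the lower bound, choose $\gamma>1$ in $\ginf$ which bounds the values of the $(h_i-h_j)^{-1}$, of the $A'(h_i)^{-1}$, and of the Taylor coefficients of $A$ and $S$ at each $h_i$. Choose an integer $N\geq3$ with $N(\lambda-1)\geq2$, and put $\rho=\gamma^{-N}$ and $\alpha=\rho\gamma^{-2}$. For $y=h_i+w$ the equation reads $w=\Phi_i(w)$, where
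\[\Phi_i(w)=\frac{\sigma w-A_i(w)-aS(h_i+w)}{A'(h_i)}\]
and $A_i(w)$ is the part of $A(h_i+w)$ of degree at least $2$.

Let $v(a)\le\alpha$. On the ball $v(w)\le\rho$, the three terms of the numerator are Lipschitz with constants $\rho^{\lambda-1}$, $\gamma\rho$ and $\gamma\alpha$, each at most $\gamma^{-2}$. So $\Phi_i$ is Lipschitz with constant $\gamma^{-1}$, and $v(\Phi_i(0))\le\rho$. These estimates hold in almost every factor of the ultrapower, where completeness of $K$ provides a fixed point. We obtain solutions $y_i\in K^\cl$ with $v(y_i-h_i)\le\rho<\gamma^{-1}$. Their residues in $\bar k$ are distinct, so $B(\alpha)\subseteq X$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Powers of Frobenius are definable, so (4) implies (1) by \cite{BY14}. The implications from (1) to (2) and from (2) to (3) hold for all theories.

Suppose that (4) fails. If $K$ is not algebraically closed, Propositions~\ref{field} and~\ref{criterion} give SOP. Otherwise, we may invert $\sigma$ or compose it with a power of Frobenius without changing the definable predicates. In this way we reach the situation of Proposition~\ref{isometry} or of Proposition~\ref{scaling}, and Proposition~\ref{criterion} applies again.
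\end{proof}

\section{NIP metric valued fields}\label{S:nip}
Let $N$ be a metric structure. Call $Y\subseteq N^n$ \emph{external} if some formula with parameters in an elementary extension equals $0$ on $Y$ and $1$ on $N^n\setminus Y$. We need the following case of Shelah's expansion theorem in continuous logic. The proof is that of Chernikov and Simon \cite{CS}; see \cite{An} for honest definitions in continuous logic.

\begin{lemma}\label{external}
If $N$ is NIP, then external sets are closed under Boolean operations and projections, and no external relation has the independence property.
\end{lemma}

\begin{proof}
Only the statement on projections needs proof. Let $\varphi(x,b)$ define $Y$, with $b$ in $N_1\succ N$. Consider the pair $(N_1,N)$ with a predicate for the distance to $N$, and take a sufficiently saturated elementary extension $(N_1',N')$. On $N'$, the formula $\varphi(x,b)$ still takes only the values $0$ and $1$.

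Let $q$ be a global type which is a limit of points of $Y$. We claim that for some finite $C\subseteq N'$, every realisation of $q|NC$ in $N'$ satisfies $\varphi(x,b)=0$. Realisations with value $0$ always exist, by saturation. So if the claim failed, we could build a Morley sequence of $q$ in $N'$ along which $\varphi(x,b)$ alternates between $0$ and $1$, contradicting NIP.

By saturation there is then a formula $\theta_q$ over $N'$, vanishing at $q$, such that $\theta_q(a)<1$ implies $\varphi(a,b)=0$ for $a$ in $N'$. Finitely many of the open sets $\{\theta_q<1/2\}$ cover the compact set of all such $q$. Put $\theta=\max(0,2\min\theta_q-1)$, the minimum being over these finitely many types.

The formula $\inf_{x_1}\theta$ vanishes on the projection of $Y$. If $a'\in N^{n-1}$ is outside this projection, then $\varphi(x_1,a',b)=1$ for all $x_1\in N$, and hence for all $x_1\in N'$. Therefore $\inf_{x_1}\theta(x_1,a')=1$.
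\end{proof}

\begin{theorem}[Theorem B]\label{nip}
For a dense metric valued field $K$, the following are equivalent:
\begin{enumerate}
\item $K\PP$ is NIP;
\item $K$ is NIP as a field;
\item $k_K$ is NIP and, if $\operatorname{char}k_K=p>0$, then $K$ has no finite extension of degree divisible by $p$.
\end{enumerate}
\end{theorem}

\begin{proof}
Fact~\ref{classicalnip}(2) shows that (3) implies (2).

Assume (2). By Fact~\ref{classicalnip}(1), $K$ is NIP as a classical valued field. Since $\Gamma_K$ is dense, each atomic formula of $K\PP$ is a uniform limit of functions with finitely many values and classically definable fibres. Connectives and quantifiers preserve this property. So a continuous formula which shatters large sets with a fixed gap would give a classical formula with the independence property. This proves (1).

Assume (1). We may suppose that $K$ is not algebraically closed, so Proposition~\ref{field} gives a test set with bounds $\alpha,\beta$. Let $\delta>1$ in $\ginf$ satisfy $\delta^{-1}\le\alpha\le\beta\le\delta$. Let $O_\delta\subseteq M$ be the valuation ring of the coarsening of $v$ by the convex subgroup generated by $\delta$. Write $\mathfrak{m}_\delta$ for its maximal ideal and $k_\delta$ for its residue field.

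Choose $u\in M$ with $v(u)=\delta^{-1}$. By Lemma~\ref{balls} for $P(x)=x$, the functions $\psi_P(x,u^n)$ converge pointwise to $0$ on $O_\delta$ and to $1$ elsewhere. Realising a limit of the types of the $u^n$ shows that $O_\delta$ is external. Similarly, for any $P$ and any $x\in O_\delta^m$, the values $\psi_P(x,u^{-n})$ converge to $0$ if $P(x)\in\mathfrak{m}_\delta$ and to $1$ otherwise. So $\{x\in O_\delta^m:P(x)\in\mathfrak{m}_\delta\}$ is external. By Lemma~\ref{external}, the preimage of every definable subset of $k_\delta^m$ is external, and the field $k_\delta$ is NIP.

Now $k_\delta$ carries a non-trivial henselian valuation whose residue field is elementarily equivalent to $k_K$. Hence $k_K$ is NIP, by Fact~\ref{classicalnip}(1).

Suppose that $\operatorname{char}k_K=p$, and let $f\in\bar k[Y]$ be monic, separable and irreducible. Take $\delta$ so large that its non-zero coefficients and its discriminant have values between $\delta^{-1}$ and $\delta$. The reduction of $f$ to $k_\delta$ is then separable, and it is irreducible by Hensel's Lemma. By Fact~\ref{classicalnip}(3), $p$ does not divide $\deg f$. Lemma~\ref{residue}(2) now shows that $\bar k$ is perfect, so it has no extension of degree divisible by $p$. By Lemma~\ref{residue}(1), neither does $K$.
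\end{proof}

\section{Model-companions}\label{S:comp}
Changing the exponent does not remove the obstruction found in \cite{HL} for $\lambda=1$.

\begin{proposition}
Fix $\lambda>1$ and a characteristic. The theory of metric valued fields of that characteristic with an automorphism satisfying $|\sigma x|=|x|^\lambda$ has no model-companion.
\end{proposition}

\begin{proof}
Suppose that $K$ is a model of a model-companion. A trivially valued model embeds in a Hahn field with the prescribed exponent, so $K$ is non-trivially valued. It is then dense, because $\Gamma_K$ is closed under $\gamma\mapsto\gamma^{1/\lambda}$. Its ultrapower $M$ is existentially closed as well.

Let $S\in O_M[Y]$ be a monic lift of a polynomial as in Lemma~\ref{few}, and let $a\in M$ with $|a|=1$. Give $M(Y_0,\dots,Y_d)$ the Gauss valuation and put $\sigma(Y_i)=aS(Y_i)$. The residues of these elements are algebraically independent, so $\sigma$ is an endomorphism of exponent $\lambda$. The completion of the inversive closure is a model extending $M$. By existential closedness and saturation, $\sigma(y)=\bar a\bar S(y)$ has $d+1$ solutions in $\bar k$. As $\bar a\in\bar k^\times$ was arbitrary, this contradicts Lemma~\ref{few}.
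\end{proof}

\subsection{The classical theory}
From now on automorphisms are isometric. Recall that a valued difference field $(F,w,\sigma)$ is \emph{$\sigma$-henselian} if the following holds. Whenever $G$ is a difference polynomial with integral coefficients, $a$ is integral, $w(G(a))<1$ and some first partial derivative of $G$ is a unit at $a$, there is a zero $b$ of $G$ with $w(b-a)\le w(G(a))$.

\begin{fact}[{\cite{BMS,AD}; see \cite[Section 6.1]{HL}}]\label{vfa}
Valued fields of equicharacteristic $0$ with an isometric automorphism have a model-companion $\VFA$.
\begin{enumerate}
\item Its models are the $\sigma$-henselian fields whose residue field is a model of $\mathrm{ACFA}$, whose value group is divisible and non-trivial, and in which every value is attained in the fixed field.
\item A model with residue difference field $k$ is elementarily equivalent to the \emph{Hahn model} $k((t^{\mathbb{R}^+}))$, on which $\sigma$ acts coefficientwise.
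\item $\VFA$ is the set of sentences true in $(\mathbb{C}_p,\sigma_p)$ for almost all $p$.
\end{enumerate}
\end{fact}

\subsection{Refined metric valued difference fields}

\begin{definition}
A \emph{refined} metric valued difference field is a triple $(K,\sigma,\cO)$, where $K$ is a metric valued field with an automorphism $\sigma$, and $\cO$ is a valuation ring of $K$ such that $\mathbb{Q}\subseteq\cO\subseteq O_K$ and $\sigma(x)/x\in\cO^\times$ for all $x\neq0$. We call it \emph{rich} if $K$ is dense and the classical structure $(K,\cO,\sigma)$ is a model of $\VFA$.
\end{definition}

We name $\cO$ by the predicate $\chi$ which is $0$ on $\cO$ and $1$ elsewhere. It is $1$-Lipschitz, since $\cO$ contains the maximal ideal of $O_K$. In a metric ultraproduct, $\chi$ defines the image of the classical ultraproduct of the rings $\cO$. So the class of refined fields is closed under ultraproducts. It is also closed under ultraroots, and is therefore axiomatised by a theory $T_{\mathrm{ref}}$. A Hahn model $H$ is rich, with $\cO=O_H$. We likewise equip $\mathbb{C}_p$ with $\cO=O_{\mathbb{C}_p}$.

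\begin{lemma}\label{rich}\mbox{}
\begin{enumerate}
\item Metric ultraproducts of rich fields are rich, and so are non-principal metric ultraproducts of the $(\mathbb{C}_p,\sigma_p)$.
\item Rich fields are existentially closed models of $T_{\mathrm{ref}}$.
\item Let $K$ be refined, with non-trivial absolute value. Suppose that $(K,\cO,\sigma)$ embeds in a classical structure elementarily equivalent to a Hahn model $H$. Then $K$ embeds in a metric ultrapower of $H$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) In both cases the classical ultraproduct is a model of $\VFA$. The metric ultraproduct is dense, and it is the residue field of a proper coarsening of that model. It has the same residue difference field, and its value group is a non-trivial convex subgroup of a divisible group. Fixed elements and zeros of difference polynomials are obtained by lifting and reducing. Hence the conditions of Fact~\ref{vfa}(1) hold.

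(2) Let $K\subseteq K'$ with $K$ rich, and let $w$ be the valuation of the ring $\cO'$. For $x,c\in K'$,
\begin{equation}\label{compare}
|x|<|c|\ \Longrightarrow\ w(x)<w(c)\ \Longrightarrow\ |x|\le|c|.
\end{equation}
As $K$ is dense, the value of a quantifier-free continuous formula at a tuple from $K'$ is thus determined, up to any given error, by a classical quantifier-free condition over $K$ which the tuple satisfies. This condition has a solution in $K$, since $K\models\VFA$.

(3) Let $w$ be the valuation of $\cO$, and choose $c\in K$ with $0<|c|<1$. The classical automorphisms of $H$ which rescale exponents act transitively on the values in $(0,1)$. So in models of its theory all such values have the same type. Hence $(K,w,\sigma)$ embeds in a classical ultrapower $(H^\cl,v,\sigma)$ in such a way that $w(c)$ is sent to the real number $|c|$.

For $x\in K^\times$, apply \eqref{compare} to powers of $x$ and $c$. It shows that $v(x)$ has standard part $|x|$. Reduction therefore gives an isometric embedding of $K$ into the metric ultrapower, preserving $\sigma$ and $\chi$.
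\end{proof}

\begin{theorem}[Theorem C]\label{companion}
The common theory $T^*$ of the rich fields is the model-companion of $T_{\mathrm{ref}}$. Its models are, up to elementary equivalence, the non-principal metric ultraproducts of the $(\mathbb{C}_p,\sigma_p)$. In each of them,
\[\chi(x)=\inf_{y,z}\ \min\bigl(1,\ \|xyz-\sigma(y)z-y\sigma(z)\|+1-\|y\|\|y^*\|\|z\|\|z^*\|\bigr).\]
\end{theorem}

\begin{proof}
A model of $T^*$ is elementarily equivalent to an ultraproduct of rich fields. By the Keisler--Shelah Theorem and Lemma~\ref{rich}(1), it has a rich ultrapower. By Lemma~\ref{rich}(2), it is therefore an existentially closed model of $T_{\mathrm{ref}}$.

Conversely, let $K$ be refined. If its absolute value is trivial, replace it by $K((s))$ with $\sigma s=s$ and valuation ring $\cO+sK[[s]]$. Fact~\ref{vfa} and Lemma~\ref{rich}(3) then embed it in a rich field. Thus $T^*$ is the model-companion.

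Let $K$ be rich and classically equivalent to a Hahn model $H$. By Lemma~\ref{rich}(3) and model completeness, $K\equiv H$ in continuous logic. So classically equivalent rich fields are equivalent in continuous logic. By Fact~\ref{vfa}(3), $H$ is classically equivalent to a non-principal classical ultraproduct of the $(\mathbb{C}_p,\sigma_p)$. The corresponding metric ultraproduct is rich and has the same residue difference field as the classical one. By Fact~\ref{vfa}(2) it is classically equivalent to $H$, and so it is equivalent to $K$ in continuous logic. With Lemma~\ref{rich}(1), this proves the second assertion.

It remains to check the formula in a Hahn model $H$; it is a variant of the formula used in \cite[Section 6.2]{HL}. If $x\notin O_H$, the term $xyz$ dominates, so
\[\|xyz-\sigma(y)z-y\sigma(z)\|=\|y\|\|y^*\|\|z\|\|z^*\|\]
for all $y,z$, and the infimum is $1$. If $x\in O_H$, write it as a sum of two units. By $\mathrm{ACFA}$ and $\sigma$-henselianity, every unit has the form $\sigma(y)/y$ with $|y|=1$. So the infimum is $0$.
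\end{proof}

\end{document}
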